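\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zp}{\Z_p}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ver}{\operatorname{ver}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Section}[2]{\section*{\normalfont\large #1.\ \ \textsc{#2}}}

\begin{document}

\title{The transfer congruence for pseudomeasures\\ by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

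\noindent
Fix an odd prime $p$ and a degree $p$ Galois extension $L/K$ of totally real
number fields, with group $\Sigma$. Let $S$ be a finite set of finite primes of
$K$ which includes those dividing $p$ and those ramified in $L$. The primes of
$L$ above them are also denoted by $S$. Write $G_S$ and $H_S$ for the Galois
groups of the largest abelian extensions of $K$ and of $L$ in which no finite
prime outside $S$ ramifies, and $\lambda_K,\lambda_L$ for Serre's pseudomeasures
on these groups [Se2]. Conjugation gives an action of $\Sigma$ on $H_S$, and the
transfer $\ver:G_S\to H_S$ extends to the completed group rings. We give an
elementary proof of the following result of Ritter and Weiss [RW].

\begin{theorem}
Let $g\in G_S$ and $h=\ver(g)$, and let
$T=\{\sum_{\sigma\in\Sigma}\alpha^\sigma:\alpha\in\zp[[H_S]]\}$.
Then the measures $\lambda_g=(1-g)\lambda_K$ and $\lambda_h=(1-h)\lambda_L$
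satisfy
\[ \ver(\lambda_g)\equiv\lambda_h \mod T. \]
\end{theorem}

The theorem comes down to a congruence modulo $p$ between two Dirichlet series
at $s=0$. One is a sum over a $\Sigma$-set $X$, and the other is the same sum
over the fixed points $X^\Sigma$. If $X$ were finite, we would discard the
orbits of length $p$ and be done. We show that the two numbers are also the
values at $t=1$ of two rational power series, whose coefficients are sums over
finite $\Sigma$-stable parts of $X$ and over their fixed points. The orbits can
then be discarded one coefficient at a time.

The proof in [RW], like that of the related congruences in [RW2,\,Ka], counts
orbits in the Fourier coefficients of Hilbert Eisenstein series. It reaches the
constant terms through the $q$-expansion principle of Deligne and Ribet [DR],
which rests on the geometry of Hilbert modular schemes in characteristic $p$.
Here that principle is replaced by the one-line observation (3) about rational
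functions of one variable. No modular forms occur, and no reduction to even
functions is needed.

The closest earlier work is Jin's note [Ji], to which the idea of counting
$\Sigma$-orbits in a Shintani decomposition is due. Its Theorem 1.2 concerns ray
classes containing a $\Sigma$-invariant ideal, with zeta functions smoothed at
primes of degree one. We do not build on it, for two reasons. The theorem above
also concerns invariant classes containing no invariant ideal. Moreover, the
orbit count in [Ji, Lemma 4.1] needs $\Sigma$-invariant additive characters,
whereas a prime of $L$ of degree one outside $S$ is moved by $\Sigma$, so that
no nontrivial character modulo it is invariant. We smooth at an ideal of $K$
instead, and give each additive character its own cones, read off from a convex
hull. Being canonical, these cones are permuted by $\Sigma$ from the start. The
choices of units, the refinement of decompositions and the differential
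operators of [Ji] are then unnecessary.

The other ingredients are classical. Sums over cones are due to Shintani [Sh],
and their $p$-adic use to Cassou-Nogu\`es [CN] and Barsky [Ba]. We smooth by
additive characters as in [CN], and treat one character at a time as in
[BHYY1,\,BHYY2]. Cutting a cone along the faces of a convex hull of lattice
points goes back to Klein; see [Ts]. What we need of all this is proved below.
Apart from the definition of the pseudomeasures, we quote only textbook
algebraic number theory and two facts on polyhedral cones stated in \S3.

In \S1 the theorem is reduced to a congruence at $s=0$, and \S2 introduces the
set $X$. The two lemmas on cones in \S3 are applied in \S4 to complete the
proof. The last section comments on the hypotheses.

\Section{1}{Transfer at $s=0$}

Let $\ve:G_S\to\Z$ be locally constant. For an integral ideal $\fb$ of $K$, let
$\ve(\fb)$ be the value of $\ve$ at the Artin symbol of $\fb$ if $\fb$ is prime
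to $S$, and $0$ otherwise. The series
$\zeta_K(s,\ve)=\sum_\fb\ve(\fb)\cn_K(\fb)^{-s}$, with $\cn_K$ the absolute
norm, continues meromorphically and has a rational value at $s=0$. We also write
$\cn_K:G_S\to\zp^\times$ for the cyclotomic character, which takes the Artin
symbol of $\fb$ to $\cn_K(\fb)$. With $\ve_g(x)=\ve(gx)$, put
\[ \Delta_g(\ve)=\zeta_K(0,\ve)-\cn_K(g)\,\zeta_K(0,\ve_g). \]
The interpolation property which defines $\lambda_K$ (see [Se2, (3.6)]) says, at
$s=0$, that the measure $\lambda_g\in\zp[[G_S]]$ satisfies
\begin{equation}
 \int\ve\,\cn_K\,d\lambda_g=\Delta_g(\ve)\qquad\text{for all such }\ve.
\end{equation}
This determines $\lambda_g$, as the functions $\ve\,\cn_K$ are dense among the
continuous $\zp$-valued ones. The same notation and facts apply to $L$ and $h$.

The transfer takes the Artin symbol of $\fb$ to that of $\fb\fo_L$
[Se1, VII, \S8], and the Artin symbols of integral ideals prime to $S$ are dense
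in $G_S$. Hence $\Sigma$ fixes the image of $\ver$, and
$\cn_L\circ\ver=\cn_K^{\,p}$. The next statement is a variant of
[RW, Proposition 4].

\begin{proposition}
The theorem holds provided that
\begin{equation}
 \Delta_h(\ve)\equiv\Delta_g(\ve\circ\ver)\mod p\zp
\end{equation}
whenever $\ve:H_S\to\Z$ is locally constant and $\Sigma$-invariant, $g$ is the
Artin symbol of an integral ideal $\fc$ of $K$ prime to $S$, and $h=\ver(g)$.
\end{proposition}

\begin{proof}
Both sides of (2) are continuous in $g$, so (2) holds for all $g\in G_S$. Put
$\beta=\lambda_h-\ver(\lambda_g)$. The group $\Sigma$ fixes $h$ and permutes the
ideals of $L$, compatibly with norms and Artin symbols. By (1) it therefore
fixes $\lambda_h$, and so it fixes $\beta$.

Let $V$ be a $\Sigma$-stable open subgroup of $H_S$, and let $\delta$ be the
characteristic function of a $\Sigma$-fixed coset of $V$. Define
$\ve:H_S\to\{0,\dots,p-1\}$ by $\ve\,\cn_L\equiv\delta\bmod p$. This function is
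locally constant and $\Sigma$-invariant, and
\[ \delta\circ\ver\equiv(\ve\circ\ver)\,\cn_K^{\,p}
   \equiv(\ve\circ\ver)\,\cn_K\mod p. \]
Thus $\int\delta\,d\beta\equiv\Delta_h(\ve)-\Delta_g(\ve\circ\ver)\equiv0\bmod p$,
by (1) and (2).

So the coefficients of the image of $\beta$ in $\zp[H_S/V]$ are constant on
$\Sigma$-orbits and divisible by $p$ at the fixed points. This image is
therefore a $\Sigma$-trace. As $V$ is arbitrary, $\beta$ lies in the closure of
$T$. But $T$ is closed, being a continuous image of the compact ring
$\zp[[H_S]]$.
\end{proof}

\Section{2}{Additive characters}

From now on $\ve,\fc,g,h$ are as in Proposition 1. Put $m=\cn_K(\fc)$, an
integer prime to $p$, and
\[ R=\Z_{(p)}[e^{2\pi i/m}],\qquad\text{where }\Z_{(p)}=\Q\cap\zp. \]
As $R$ is integral over $\Z_{(p)}$, we have $pR\cap\Q=p\Z_{(p)}$. Both sides of
(2) are rational, so it is enough to prove (2) modulo $pR$.

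By a \emph{pair} we mean $\rho=(\fa,\xi)$, where $\fa$ is a fractional ideal of
$L$ and $\xi$ is a nontrivial character of the additive group $\fa/\fc\fa$. The
values of $\xi$ are $m$th roots of unity. The group $L_+$ of totally positive
elements of $L$ and the group $\Sigma$ act on pairs by
\[ x\rho=(x\fa,\ a\mapsto\xi(a/x)),\qquad
   \rho^\sigma=(\fa^\sigma,\ a\mapsto\xi(a^{\sigma^{-1}})). \]
Let $X$ be the set of pairs with $1\in\fa$, that is, with $\fa^{-1}$ integral.
The \emph{weight}
\[ w(\fa,\xi)=-\xi(1)\,\ve(\fa^{-1})\in R \]
is a $\Sigma$-invariant function on $X$. For $Y\subset X$ set
\[ Z_Y(s)=\sum_{(\fa,\xi)\in Y}w(\fa,\xi)\,\cn_L(\fa)^{s}, \]
which converges absolutely for $\Re(s)>1$.

\begin{lemma}
$Z_X$ and $Z_{X^\Sigma}$ continue meromorphically, with
$Z_X(0)=\Delta_h(\ve)$ and $Z_{X^\Sigma}(0)=\Delta_g(\ve\circ\ver)$.
\end{lemma}

\begin{proof}
For given $\fa$, the sum of $-\xi(1)$ over all $\xi\ne1$ is $1-\cn_L(\fc\fo_L)$
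if $1\in\fc\fa$, that is, if $\fc\fo_L$ divides $\fa^{-1}$. Otherwise it is $1$.
Hence
\[ Z_X(s)=\zeta_L(s,\ve)-\cn_L(\fc\fo_L)^{1-s}\,\zeta_L(s,\ve_h). \]

Only invariant ideals $\fa$ prime to $S$ contribute to $Z_{X^\Sigma}$. Since $S$
contains the ramified primes, these are the ideals $\fa_0\fo_L$ with $\fa_0$ an
ideal of $K$ prime to $S$. On $M=\fa/\fc\fa$ multiplication by $p$ is
invertible, and $p^{-1}\tr_{L/K}$ projects $M$ onto its subgroup
$\fa_0/\fc\fa_0$. A character of $M$ is invariant exactly when it factors
through this projection. So restriction is a bijection from the nontrivial
invariant characters of $M$ to the nontrivial characters of $\fa_0/\fc\fa_0$. It
preserves $\xi(1)$, and we have $\ve(\fa^{-1})=(\ve\circ\ver)(\fa_0^{-1})$ and
$\cn_L(\fa)=\cn_K(\fa_0)^p$. The first computation, now over $K$, gives
\[ Z_{X^\Sigma}(s)=\zeta_K(ps,\ve\circ\ver)
   -\cn_K(\fc)^{1-ps}\,\zeta_K(ps,(\ve\circ\ver)_g). \]
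Now put $s=0$ in both formulas.
\end{proof}

\Section{3}{Cones}

Call a power series $W\in R[[t]]$ \emph{regular} if $QW\in R[t]$ for some
$Q\in R[t]$ with $Q(1)\in R^\times$. It is then a rational function with a value
$W(1)\in R$. Sums and differences of regular series are regular. Moreover,
\begin{equation}
 \text{if $W$ is regular and $W\in pR[[t]]$, then $W(1)\in pR$,}
\end{equation}
because $QW\in pR[t]$.

Let $F$ be a totally real field of degree $n$, with trace $\tr_F$ to $\Q$.
Identify $F\otimes\R$ with $\R^n$ by the real embeddings. Write $\R^n_+$ for the
open positive orthant, and $\ip xy=\sum x_iy_i$. For a finite set
$A\subset\R^n_+$ put
\[ C(A)=\sum_{a\in A}\R_{>0}\,a. \]
We use two standard facts.
\begin{itemize}
\item[(a)] $C(A)$ is a finite disjoint union of cones $C(A')$ with $A'\subset A$
linearly independent.\footnote{Triangulate the closure of $C(A)$ without new
generators [BR, Chapter 3], and omit the open simplicial cones which lie in its
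relative boundary.}
\item[(b)] If $x\notin C(A)$, there is $z\in\R^n$ with $\ip zx\le0$ and
$\ip za\ge0$ for all $a\in A$, at least one of these inequalities being
strict.\footnote{This is Stiemke's lemma [St] for the vectors $-x$ and $a\in A$.
The case $C(\emptyset)=\{0\}$ is included.}
\end{itemize}

The first lemma is the usual evaluation of a twisted cone sum; compare
[Sh,\,CN,\,Co].

\begin{lemma}
Let $\Lambda$ be a fractional ideal of $F$, let $A\subset\Lambda\cap\R^n_+$ be
finite and nonempty, and let $d\ge1$ be an integer with
$d\tr_F(\Lambda)\subset\Z$. Suppose that $\varphi:\Lambda\cap C(A)\to R$
satisfies $\varphi(x+a)=\omega_a\varphi(x)$ for $a\in A$, with $m$th roots of
unity $\omega_a\ne1$. Summing over $\Lambda\cap C(A)$, set
\[ W(t)=\sum_x\varphi(x)\,t^{d\tr_F(x)},\qquad
   Z(s)=\sum_x\varphi(x)\,\cn_F(x)^{-s}\quad(\Re(s)>1). \]
Then $W$ is regular, $Z$ extends holomorphically to $\Re(s)>-1$, and
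$Z(0)=W(1)$.
\end{lemma}

\begin{proof}
By (a) we may take $A$ linearly independent. Each point of $\Lambda\cap C(A)$ is
then uniquely the sum of a point of the finite set
$\Pi=\Lambda\cap\sum_a(0,1]\,a$ and a point of $\sum_a\Z_{\ge0}\,a$. In
particular $\varphi$ is bounded. Summing geometric series gives, for
$y\in\R^n_+$,
\[ W(t)=\frac{\sum_{x\in\Pi}\varphi(x)\,t^{d\tr_F(x)}}
             {\prod_a(1-\omega_a t^{d\tr_F(a)})},\qquad
   \Phi(y):=\sum_x\varphi(x)e^{-\ip xy}
   =\frac{\sum_{x\in\Pi}\varphi(x)e^{-\ip xy}}
         {\prod_a(1-\omega_a e^{-\ip ay})}. \]
Each $1-\omega_a$ divides $m$, so it is a unit of $R$, and $W$ is regular.

The denominator of $\Phi$ is bounded away from $0$ on the closed orthant. So
$\Phi$ is smooth there and decays exponentially with all its derivatives. On
$C(A)$ the norm $\cn_F(x)$ is at least a positive constant times $\|x\|^n$, so
$Z(s)$ converges absolutely for $\Re(s)>1$. There Euler's integral, followed by
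one integration by parts in each variable, yields
\[ Z(s)=\frac1{\Gamma(s)^n}\int_{\R^n_+}\Phi(y)\,(y_1\cdots y_n)^{s-1}dy
   =\frac{(-1)^n}{\Gamma(s+1)^n}\int_{\R^n_+}
    \frac{\partial^n\Phi}{\partial y_1\cdots\partial y_n}\,(y_1\cdots y_n)^{s}dy. \]
The right side is holomorphic for $\Re(s)>-1$, and its value at $s=0$ is
$\Phi(0)=W(1)$.
\end{proof}

To meet the condition $\omega_a\ne1$ we need cones with generators in a
prescribed set. Let $\Omega$ be a nonempty set of totally positive elements of a
fractional ideal of $F$. Assume that it is stable under a subgroup $E$ of finite
index in the totally positive units. Put
\[ \Omega^*=\{y\in\R^n:\ip ya\ge1\text{ for all }a\in\Omega\},\qquad
   A_y=\{a\in\Omega:\ip ya=1\}. \]
The nonempty sets $A_y$ with $y\in\Omega^*$ are called the \emph{faces} of
$\Omega$. They are cut out by supporting hyperplanes of its convex hull.

\begin{lemma}
The faces of $\Omega$ are finite sets, and they form finitely many $E$-orbits.
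Every $x\in\R^n_+$ lies in $C(A)$ for exactly one face $A$.
\end{lemma}

\begin{proof}
The set $\Omega^*$ is closed in $\R^n$. It contains $y_0=(d,\dots,d)$ for any
integer $d\ge1$ with $d\tr_F(\Omega)\subset\Z$. It is also contained in
$\R^n_+$. Indeed, given $i$, Dirichlet's unit theorem provides $u\in E$ with
$u_j<1$ for all $j\ne i$, and $y_i\le0$ would give
$\limsup_{k\to\infty}\ip y{u^ka}\le0$ for $a\in\Omega$. Next, since $\Omega$
lies in a lattice and in $\R^n_+$,
\begin{itemize}
\item[$(*)$] for compact $D\subset\R^n_+$, only finitely many $a\in\Omega$
satisfy $\ip ya\le1$ for some $y\in D$.
\end{itemize}
In particular faces are finite.

\emph{Uniqueness.} Let $y,y'\in\Omega^*$, and let $x=\sum_{a\in A_y}r_aa$ with
all $r_a>0$. Then
\begin{equation}
 \ip{y'}x\ge\sum r_a=\ip yx,\quad\text{with equality only if }A_y\subset A_{y'}.
\end{equation}
If $x$ also lies in $C(A_{y'})$, then $A_y=A_{y'}$ by symmetry.

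\emph{Existence.} Let $x\in\R^n_+$. The function $y\mapsto\ip yx$ has compact
sublevel sets on $\Omega^*$, so it attains a minimum. Among the minimizers
choose $y$ with $|A_y|$ least. Suppose $x\notin C(A_y)$, take $z$ as in (b), and
put $y'=y+\eta z$ with $\eta>0$ small. By $(*)$, applied to a neighbourhood of
$y$, we still have $\ip{y'}a>1$ for all $a\in\Omega\setminus A_y$. Hence
$y'\in\Omega^*$, $\ip{y'}x\le\ip yx$ and $A_{y'}\subset A_y$. By (b) one of the
last two relations is strict, contrary to the choice of $y$. So $x\in C(A_y)$,
and $A_y$ is nonempty as $x\neq0$.

\emph{Finiteness.} By the unit theorem, $\R^n_+=\R_{>0}\,E\,B$ for some compact
$B\subset\R^n_+$. So every face has an $E$-translate $A_y$ whose cone contains a
point $x\in B$. By (4), $\ip yx\le\ip{y_0}x$. This confines $y$ to a compact
subset of $\Omega^*$ independent of the face. By $(*)$, all these $A_y$ lie in
one finite set.
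\end{proof}

\Section{4}{Proof of the theorem}

By Proposition 1 and Lemma 2, it remains to show that
$Z_X(0)\equiv Z_{X^\Sigma}(0)\bmod pR$.

Choose an integral ideal $\ff$ of $K$, with prime divisors exactly those in $S$,
such that $\ve$ factors through the strict ray class group of $L$ modulo
$\ff\fo_L$. For a pair $\rho=(\fa,\xi)$ and totally positive $x\in\fa$, the pair
$x^{-1}\rho$ lies in $X$ and has weight
\[ \varphi_\rho(x):=w(x^{-1}\rho)=-\xi(x)\,\ve(x\fa^{-1}). \]
We have
\begin{equation}
 \varphi_\rho(x+a)=\xi(a)\,\varphi_\rho(x)
 \qquad\text{for totally positive }a\in\ff\fa.
\end{equation}
Indeed, either both or neither of $x\fa^{-1}$ and $(x+a)\fa^{-1}$ are prime to
$S$. If both are, their quotient has the totally positive generator
$1+a/x\equiv1\bmod\ff\fo_L$, so they lie in the same ray class.

In view of (5) and Lemma 3, we take as generators of cones the elements of
\[ \Omega_\rho=\{a\in\ff\fa:\ a\text{ totally positive},\ \xi(a)\ne1\}. \]
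This set is nonempty, because $\ff\fa+\fc\fa=\fa$ and every class modulo
$\ff\fc\fa$ has totally positive members. It is stable under the totally
positive units congruent to $1$ modulo $\fc\fo_L$. So Lemma 4 applies to it.
Furthermore $\Omega_{x\rho}=x\Omega_\rho$ and
$\Omega_{\rho^\sigma}=(\Omega_\rho)^\sigma$ for $x\in L_+$ and
$\sigma\in\Sigma$. Since $x$ and $\sigma$ act linearly on $L\otimes\R$, they
carry faces to faces.

Define a \emph{cell} to be $(\rho,A)$, where $\rho$ is a pair and $A$ is a face
of $\Omega_\rho$ with
\[ \sum_{a\in A}a=1. \]
The group $\Sigma$ permutes the cells, and there are only finitely many of them.
For the pairs form finitely many $L_+$-orbits, as the strict class number is
finite. By Lemma 4 so do the $(\rho,A)$ with $A$ an arbitrary face of
$\Omega_\rho$, and each of these orbits contains exactly one cell.

Writing $\rho=(\fa,\xi)$, we obtain a $\Sigma$-equivariant bijection
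\begin{equation}
 \coprod_{\text{cells }(\rho,A)}\fa\cap C(A)\ \longrightarrow\ X,\qquad
 (\rho,A,x)\longmapsto x^{-1}\rho.
\end{equation}
To see this, let $\rho'\in X$ and let $A'$ be the unique face of
$\Omega_{\rho'}$ with $1\in C(A')$. A preimage of $\rho'$ must have the form
$(x\rho',xA',x)$ with $x\in L_+$, and this triple belongs to the left side
exactly when $x=(\sum_{a\in A'}a)^{-1}$.

Under (6), $X^\Sigma$ corresponds to the disjoint union of the sets
$\fa\cap K\cap C(A)$ over the $\Sigma$-fixed cells. For such a cell put
$A_0=\{\tr_{L/K}(a):a\in A\}$. Then
\begin{equation}
 \fa\cap K\cap C(A)=(\fa\cap K)\cap C(A_0).
\end{equation}
Here $\supset$ holds because $A$ is $\Sigma$-stable, and $\subset$ follows on
applying $p^{-1}\tr_{L/K}$. As $\fa$ and $\xi$ are invariant and $p\nmid m$, we
also have
\begin{equation}
 \tr_{L/K}(a)\in\ff\fa\cap K\quad\text{and}\quad
 \xi(\tr_{L/K}(a))=\xi(a)^p\ne1\qquad(a\in A).
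\end{equation}

Now choose an integer $d\ge1$ with $d\tr_L(\fa)\subset\Z$ for the ideals $\fa$
of all cells. Identify $X$ with the left side of (6). For $Y=X$ and
$Y=X^\Sigma$ we compare
\[ Z_Y(s)=\sum_{(\rho,A,x)\in Y}\cn_L(\fa)^s\,\varphi_\rho(x)\,\cn_L(x)^{-s}
   \qquad\text{with}\qquad
   W_Y(t):=\sum_{(\rho,A,x)\in Y}\varphi_\rho(x)\,t^{d\tr_L(x)}. \]
For $Y=X$, Lemma 3 applies to the contribution of each cell, by (5). For
$Y=X^\Sigma$ it applies to the contribution of each fixed cell, by (5), (7) and
(8), with $K,\ \fa\cap K,\ A_0,\ pd,\ ps$ in place of $F,\ \Lambda,\ A,\ d,\ s$.
The factors $\cn_L(\fa)^s$ equal $1$ at $s=0$. So in both cases $W_Y$ is regular
and $Z_Y(0)=W_Y(1)$.

Finally, $\Sigma$ acts on $X\setminus X^\Sigma$ with orbits of length $p$, and
both $\varphi_\rho(x)$ and $\tr_L(x)$ are constant on each orbit. Hence
$W_X-W_{X^\Sigma}\in pR[[t]]$, and (3) gives
\[ \Delta_h(\ve)=W_X(1)\equiv W_{X^\Sigma}(1)=\Delta_g(\ve\circ\ver)\mod pR. \]
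This is (2), and the theorem is proved. \qed

\Section{5}{About the hypotheses}

The existence of the measures in (1) is part of the statement of the theorem,
but it hides no appeal to [DR]. With $\Sigma$ ignored, the argument for $Y=X$
applies to any totally real field and any locally constant $\Z$-valued $\ve$. It
shows that $\Delta_g(\ve)\in\zp$, first for Artin symbols $g$ and then for all
$g$ by continuity, so that (1) does define a measure. This is essentially the
construction of [CN].

We have not used that $p$ is odd. For $p=2$, however, the congruence of interest
is the one between the measures divided by $2^{[K:\Q]}$ and $2^{[L:\Q]}$, which
is discussed in [RW, \S5]. The argument above does not give that refinement.

\section*{\normalfont\large\textsc{References}}
{\small
\begin{list}{}{\setlength{\leftmargin}{20mm}\setlength{\labelwidth}{18mm}%
\setlength{\labelsep}{2mm}\setlength{\itemsep}{0pt}}
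\item[{[Ba]}] Barsky, D., \emph{Fonctions z\^eta $p$-adiques d'une classe de
rayon des corps de nombres totalement r\'eels.} Groupe d'\'etude d'analyse
ultram\'etrique \textbf{5} (1977/78), expos\'e 16
\item[{[BHYY1]}] Bannai, K., Hagihara, K., Yamada, K. and Yamamoto, S.,
\emph{Canonical equivariant cohomology classes generating zeta values of totally
real fields.} arXiv:1911.02650
\item[{[BHYY2]}] Bannai, K., Hagihara, K., Yamada, K. and Yamamoto, S.,
\emph{$p$-adic polylogarithms and $p$-adic Hecke $L$-functions for totally real
fields.} arXiv:2003.08157
\item[{[BR]}] Beck, M. and Robins, S., \emph{Computing the continuous
discretely.} Springer, New York (2007)
\item[{[CN]}] Cassou-Nogu\`es, P., \emph{Valeurs aux entiers n\'egatifs des
fonctions z\^eta et fonctions z\^eta $p$-adiques.} Invent.\ Math.\ \textbf{51}
(1979), 29--59
\item[{[Co]}] Colmez, P., \emph{R\'esidu en $s=1$ des fonctions z\^eta
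$p$-adiques.} Invent.\ Math.\ \textbf{91} (1988), 371--389
\item[{[DR]}] Deligne, P. and Ribet, K., \emph{Values of abelian $L$-functions
at negative integers over totally real fields.} Invent.\ Math.\ \textbf{59}
(1980), 227--286
\item[{[Ji]}] Jin, Y., \emph{On the torsion congruence for zeta functions of
totally real fields.} arXiv:2310.04385 (version of October 2023)
\item[{[Ka]}] Kakde, M., \emph{The main conjecture of Iwasawa theory for totally
real fields.} Invent.\ Math.\ \textbf{193} (2013), 539--626
\item[{[RW]}] Ritter, J. and Weiss, A., \emph{Congruences between abelian
pseudomeasures.} Math.\ Res.\ Lett.\ \textbf{15} (2008), 715--725
\item[{[RW2]}] Ritter, J. and Weiss, A., \emph{On the `main conjecture' of
equivariant Iwasawa theory.} J.\ Amer.\ Math.\ Soc.\ \textbf{24} (2011),
1015--1050
\item[{[Se1]}] Serre, J.-P., \emph{Corps locaux.} Hermann, Paris (1968)
\item[{[Se2]}] Serre, J.-P., \emph{Sur le r\'esidu de la fonction z\^eta
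$p$-adique d'un corps de nombres.} C.\,R.\ Acad.\ Sci.\ Paris, s\'erie A,
\textbf{287} (1978), 183--188
\item[{[Sh]}] Shintani, T., \emph{On evaluation of zeta functions of totally
real algebraic number fields at non-positive integers.} J.\ Fac.\ Sci.\ Univ.\
Tokyo, Sect.\ IA, \textbf{23} (1976), 393--417
\item[{[St]}] Stiemke, E., \emph{\"Uber positive L\"osungen homogener linearer
Gleichungen.} Math.\ Ann.\ \textbf{76} (1915), 340--342
\item[{[Ts]}] Tsuchihashi, H., \emph{Higher dimensional analogues of periodic
continued fractions and cusp singularities.} T\^ohoku Math.\ J.\ \textbf{35}
(1983), 607--639
\end{list}}

\end{document}
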